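\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\AV}{\mathrm{AV}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\half}{\tfrac12}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title[complementary series]{complementary series through the unipotent representations of $\Sp(p,q)$ and $\SO^*(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

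\begin{abstract}
Barbasch and Trapa proved that the smallest representations of $\Sp(p,q)$ and $\SO^*(2n)$ are unitary at a certain finite set of infinitesimal characters. We place these infinitesimal characters in continuous families, with any number of parameters, and determine exactly where in each family unitarity holds. The answer is read off from a signed tableau. It includes complementary series of arbitrary length, and regions disconnected from the unipotent point.
\end{abstract}

\maketitle

\section{introduction}
\label{s:intro}

Among the irreducible representations of a real reductive group with a given infinitesimal character, the smallest are those whose annihilator is a maximal ideal. The theory of unipotent representations picks out finitely many infinitesimal characters at which these ought to be unitary. For $\Sp(p,q)$ and $\SO^*(2n)$, Barbasch and Trapa \cite{bt} proved this at the infinitesimal characters $\chi(\caO^\vee)=\half h^\vee$ of Arthur and Barbasch--Vogan. They also treated a related family of representations attached to nilpotent orbits of the group itself.

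Here we let the infinitesimal character move, and we find necessary and sufficient conditions for unitarity.

Write $\tau\times\tau'$ for normalized parabolic induction among the groups $\GL(m,\bbH)$. Write $\tau\rtimes\pi$ for induction to $\Sp(p,q)$ or $\SO^*(2n)$ from a maximal parabolic subgroup. Let $P_j^s$ be the character of $\GL(j,\bbH)$ with infinitesimal character
\[
(s+j-\half,\ s+j-\tfrac32,\ \dots,\ s-j+\half).
\]

For our groups the Jordan blocks of a nilpotent $K$ orbit come in pairs of equal size. We call such a pair a \emph{row} of the signed tableau, and its two members \emph{chains}. The row lengths $\ell_1\ge\ell_2\ge\cdots$ add up to the rank, and are continued by zeros. A row is \emph{signed} if its length is odd (for $\Sp(p,q)$) or even (for $\SO^*(2n)$). The two chains of a signed row begin with the same sign, which we call the sign of the row. The chains of an unsigned row begin with opposite signs.

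Call a tableau $S$ \emph{reduced} if $\ell_i-\ell_{i+1}\le1$ for all $i$; the empty tableau is allowed. A reduced tableau is the associated variety of a unique integral special unipotent representation $\pi_S$. We study
\begin{equation}
\label{e:family}
\pi=P_{j_1}^{s_1}\times\cdots\times P_{j_r}^{s_r}\rtimes\pi_S,\qquad s_a\ge0 .
\end{equation}
Every special unipotent representation has this form, with all $s_a\in\{0,\half\}$ (Section \ref{s:intro2-proof}). We call the pairs $(j_a,s_a)$ the \emph{factors} of $\pi$. The parameter is \emph{generic} if no $2s_a$ and no $s_a\pm s_b$ ($a\ne b$) is an integer. In that case $\pi$ is irreducible.

\begin{definition}
\label{d:sites}
An integer $i\ge1$ is called a \emph{site}. Suppose rows $i$ and $i+1$ of $S$ are signed and have the same length. The site $i$ is \emph{definite} if this length is positive and all rows of this length have the same sign. Otherwise it is \emph{mixed}. The remaining sites, those adjacent to an unsigned row, are neither definite nor mixed.

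A \emph{pole} of the factor $(j,s)$ is a pair $(i,y)$, with $i$ a site and $0<y<1$, such that $s+y$ or $s-y$ is an integer greater than or equal to $|i-j|+2$.
\end{definition}

Our main result is the following.

\begin{theorem}
\label{t:intro1}
For a generic parameter, the representation \eqref{e:family} is unitary if and only if the following four conditions hold.
\begin{enumerate}
\item[(a)] If $(i,y)$ is a pole of some factor and $y<\half$, then $i$ is definite.
\item[(b)] For each mixed site $i$, the number of $a$ with $j_a=i$ and $s_a>\half$ is even.
\item[(c)] If $(i,y)$ and $(i',y')$ are poles of different factors and $|i-i'|\le1$, then $y+y'>1$.
\item[(d)] If $(i,y)$ is a pole of the $a$th factor, the number of $b\ne a$ with $j_b=i$ and $y<s_b<2-y$ is even.
\end{enumerate}
At any other parameter where \eqref{e:family} is irreducible, it is unitary if and only if these conditions hold at one, or equivalently every, sufficiently close generic parameter.
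\end{theorem}

The second result describes intrinsically a class of representations to which this applies.

\begin{theorem}
\label{t:intro2}
Let $\chi$ be a real infinitesimal character for $\Sp(p,q)$ or $\SO^*(2n)$. Assume that its coordinates in $\half\Z$ form some $\chi(\caO^\vee)$. Assume also that for each $t\notin\half\Z$, the multiplicity of $t+k$ in $(\chi,-\chi)$ is a unimodal function of $k\in\Z$. Then every irreducible representation with infinitesimal character $\chi$ and maximal annihilator is of the form \eqref{e:family}. Its unitarity is therefore decided by Theorem \ref{t:intro1}.
\end{theorem}

\begin{example}
For one generic factor, $P_j^s\rtimes\pi_S$ is unitary exactly when $s<\half$ if $j$ is mixed, and otherwise exactly when
\[
s<\tfrac32+\min\{|i-j| : i\ge1\text{ is not definite}\}.
\]
If $\pi_S$ is the trivial representation of $\Sp(N)$, $N\ge1$, and $j=1$, this is Kostant's bound $s<N+\half$ for $\Sp(N+1,1)$ \cite{ko}. In general, every large block of equal rows with a common sign produces long complementary series.

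Suppose such a unitary factor has $s>\frac32$, and add a second factor $(j,s')$. The result is unitary exactly when $s'$ is less than the distance from $s$ to $\Z$. This gives a string of triangles, like those found by Knapp and Speh for $\mathrm{SU}(N,2)$ \cite{ks}.
\end{example}

Since \cite{bt}, unitarity has been proved for the special unipotent representations of all real classical groups \cite{bmsz2}, and for Arthur packets in general \cite{aimv}. Davis and Mason-Brown \cite{dm} gave a general sufficient condition for a representation with maximal annihilator to be unitary. It requires a form of weak unipotence, which fails in \eqref{e:family} once some $s_a>\half$. None of these results concerns nonunitarity. The closest models for Theorem \ref{t:intro1} are the descriptions of complementary series for split and quasi-split classical groups in \cite{ba2} and \cite{lmt}. The case of one factor and a compact group is part of the work on degenerate principal series in \cite{ll} and \cite{ya}.

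Sufficiency is proved by deformation, as in \cite{ba2,lmt}. The irreducibility needed for this comes from associated varieties. For necessity we pass to a larger group, as Barbasch and Trapa do. We induce together with complementary series of Speh representations, a device used for $p$-adic groups by Tadi\'c and by Atobe and M\'inguez \cite{am}.

The characters of Speh representations satisfy the Lewis Carroll identity \cite{cr}. For $\GL(m,\bbH)$ the resulting relations form the $T$-system of type $C$, whose cluster structure appears in \cite{iikkn}. The Laurent phenomenon then expresses $P_j^s$ in terms of representations with small twists, much as Kenyon and Wilson \cite{kw} express minors in terms of central minors. Unitarity forces all terms of this expansion to be unitary and to carry the same sign. The first requirement gives (a) and (b), by way of weakly fair cohomological induction. The second gives (c) and (d).

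These results stop short of the full unitary dual. We do not treat maximal ideals whose infinitesimal character fails the hypothesis of Theorem \ref{t:intro2}. At a reducible point of \eqref{e:family} in the closure of the unitary set all constituents are unitary, but we say nothing about the other reducible points.

\section{background}
\label{s:back}

\subsection{General notation}
Throughout, $G_\R$ is $\Sp(p,q)$ with $p+q=n$, or $\SO^*(2n)$. Put $\epsilon=0$ in the first case and $\epsilon=1$ in the second. Representations are Harish-Chandra modules, and their \emph{coordinates} are those of their infinitesimal characters. Since $G_\R$ has a compact Cartan subgroup, an irreducible representation with real coordinates is Hermitian.

For a representation $\tau$ of $\GL(m,\bbH)$, write $\tau^s=\tau\otimes P_m^s$, and let $\tau^\vee$ be the contragredient. For $k,m\ge1$, let $X_{k,m}$ be the Speh representation of $\GL(m,\bbH)$. It is cohomologically induced from a unitary character of $\GL(m,\C)$, and its coordinates form two strings of length $m$ centered at $\pm k/2$. It is irreducible, unitary and self-dual. A product of irreducible unitary representations is irreducible. The representation $X_{k,m}^s\times X_{k,m}^{-s}$ is unitary for $|s|<\half$, and $P_j^s\times P_j^{-s}$ is unitary for $|s|<1$. For these facts see \cite{v2,br}.

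\subsection{Deformations}
We use the following standard facts constantly. For (i) see \cite{ma,re}.

\begin{lemma}
\label{l:standard}
\begin{enumerate}
\item[(i)] Let $\tau$ have coordinates in $t+\Z$ with $2t\notin\Z$, and let $\pi$ have no coordinate in $\pm t+\Z$. Then the standard intertwining operator on $\tau\rtimes\pi$ is holomorphic and invertible. If $\tau$ and $\pi$ are irreducible, so is $\tau\rtimes\pi\simeq\tau^\vee\rtimes\pi$. The analogous statements hold for $\tau\times\tau'$ when no coordinate of $\tau$ is congruent modulo $\Z$ to one of $\tau'$.
\item[(ii)] Unitarity is constant along a connected family of irreducible Hermitian induced representations. If they are unitary, so is every constituent at a limit of the family.
\item[(iii)] If $\tau$ and $\pi$ are Hermitian and $\tau\rtimes\pi$ is irreducible, then $\tau\rtimes\pi$ is unitary if and only if $\tau$ and $\pi$ are.
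\end{enumerate}
\end{lemma}

Irreducibility is an open condition on the parameter. So (ii) gives the last assertion of Theorem \ref{t:intro1}.

\subsection{Nilpotent orbits and unipotent representations}
\label{s:nilp}
We identify a complex orbit $\caO$ meeting $\mathfrak p$ with its sequence of row lengths, and put $L_i(\caO)=\ell_1+\dots+\ell_i$. The \emph{orbit} of an irreducible representation is the complex orbit attached to its annihilator. For $\chi\in\Z^n$, let $N_i(\chi)$ be the number of coordinates of absolute value less than $i$. The infinitesimal character $\chi'(\caO)$ of \cite{bt} is determined by
\begin{equation}
\label{e:chi}
N_i(\chi'(\caO))=\left\lfloor\half\bigl(L_{i-1}(\caO)+L_i(\caO)+\epsilon\bigr)\right\rfloor\qquad(i\ge1).
\end{equation}
The number being rounded is an integer exactly when row $i$ is unsigned. Adding two boxes to each of the first $j$ rows corresponds to appending the coordinates of $P_j^{1/2}$.

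The orbit $\caO$ is dual to an even orbit $\caO^\vee$ exactly when every unsigned length up to $\ell_1$ occurs. In that case $\chi'(\caO)=\chi(\caO^\vee)$. Each tableau $S$ of shape $\caO$ is then the associated cycle, with multiplicity one, of exactly one irreducible representation $\pi_S$ with this infinitesimal character. These are the integral special unipotent representations. They are unitary, and no representation with the same infinitesimal character has a smaller orbit. See \cite[Sections 3 and 4]{bt} and \cite{bmsz2}.

For other orbits, smaller representations can occur. For instance, the Jordan types $3^21^2$ and $2^4$ for $\Sp(2,2)$ have the same $\chi'$. This is what happens at a mixed site.

We also need the effect of real induction \cite{ba1,sv}, \cite[Section 3.6]{bt}. On complex orbits it is Lusztig--Spaltenstein induction. Suppose $\pi$ has associated cycle $S$. Arrange the rows of equal length in any order, and add two boxes to the end of each of the first $j$ rows. For $\SO^*(2n)$, a row of length zero may be given either sign. The associated cycle of $P_j^s\rtimes\pi$ is the sum of the distinct tableaux so obtained, each with multiplicity one. Likewise, a product of characters $P_{j_a}^{s_a}$ has associated cycle of multiplicity one, and its Jordan diagram has columns $2j_a$.

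\subsection{Associated varieties and infinitesimal characters}
An integral infinitesimal character bounds the orbit from below. The smallest possible orbit is dual to the Richardson orbit defined by the centralizer of $\chi$ in the dual Lie algebra \cite{bv2}. For $\GL(m,\bbH)$ this says that the Jordan type dominates the partition formed by the multiplicities of the coordinates. For $G_\R$ it gives the following.

\begin{lemma}
\label{l:min}
Let $M$ be irreducible, with infinitesimal character $\chi\in\Z^n$ and orbit $\caO_M$. Then
\begin{equation}
\label{e:min}
2N_i(\chi)\le L_{i-1}(\caO_M)+L_i(\caO_M)+\epsilon\qquad(i\ge1).
\end{equation}
Suppose $\caO_M\subset\overline\caO$, and put $D_i=L_i(\caO)-L_i(\caO_M)\ge0$. Call row $h$ of $\caO$ \emph{tight} if $N_h(\chi)=N_h(\chi'(\caO))$.
\begin{enumerate}
\item[(i)] If row $h$ is tight and unsigned, then $D_{h-1}=D_h=0$.
\item[(ii)] If rows $i$ and $i+1$ are tight, then $D_i\le1$. If moreover $\ell_i-\ell_{i+1}\le1$, then $D_i=0$.
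\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the partition formed by the multiplicities of the eigenvalues of $\chi$ on the standard representation of the dual group. Its $2i-1$ largest parts add up to at least $2N_i(\chi)+1-\epsilon$. The transpose of the Jordan type of the Richardson orbit dominates $\mu$. The dual orbit is obtained from this transpose by removing the last box (if $\epsilon=0$) and collapsing \cite{cm}. Together these operations lower each partial sum by at most one. The $2i-1$ largest Jordan blocks of $\caO_M$ add up to $L_{i-1}+L_i$, so \eqref{e:min} follows.

Now compare \eqref{e:chi} and \eqref{e:min} at a tight row $h$. We get $D_{h-1}+D_h\le0$ if the row is unsigned, and $D_{h-1}+D_h\le1$ if it is signed. This proves (i) and the first part of (ii). If $D_i=1$ in (ii), then $D_{i\pm1}=0$. Rows $i$ and $i+1$ of $\caO_M$ then have lengths $\ell_i-1\ge\ell_{i+1}+1$.
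\end{proof}

Suppose $M$ has infinitesimal character $\chi'(\caO)$ and $\caO_M\subset\overline\caO$. Let $\chi$ be an infinitesimal character occurring in the tensor product of $M$ with an algebraic representation. By \eqref{e:min}, $N_i(\chi)\le N_i(\chi'(\caO))$ for all $i$, and hence $\|\chi\|\ge\|\chi'(\caO)\|$. That is, $M$ is weakly unipotent.

\subsection{Cohomological induction}
\label{s:coh}
Fix an even number $m$. Let $I(t)$ be the spherical Siegel degenerate principal series of $\U(m,m)$, whose coordinates form two strings of length $m$ centered at $\pm t$. By \cite{lz},
\[
I(0)=Z_0\oplus\dots\oplus Z_m,
\]
with each $Z_c$ irreducible and unitary. The suitably normalized invariant form on $I(t)$ has sign $(-1)^c$ on $Z_c$ at $t=0$. The variety $\AV(Z_c)$ consists of the odd endomorphisms of $\C^m\oplus\C^m$ of square zero whose two components have ranks at most $c$ and $m-c$. The annihilator of $Z_c$ is maximal. So $Z_c$ is the only irreducible representation with its infinitesimal character whose associated variety lies in $\AV(Z_c)$ \cite{bv1}.

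Take a $\theta$-stable parabolic subalgebra with Levi subgroup $\U(m,m)\times G'_\R$. For odd $k$, let $\caR_k$ be the Euler characteristic of cohomological induction. We twist it by a power of the determinant so that it adds $k/2$ to each coordinate of the first factor. We need three facts.

\begin{enumerate}
\item[(R1)] For $k\ge1$, $\caR_k(I(t)\boxtimes N)=X_{k,m}^t\rtimes N$ in the Grothendieck group. This is Matumoto's change of polarization \cite{ma}.

\item[(R2)] Let $k\ge1$, and let $N$ be unitary and weakly unipotent. The translates of $Z_c$ have coordinates forming two sets of $m$ distinct congruent numbers, so $Z_c$ is weakly unipotent too. Hence the cohomological induction of $Z_c\boxtimes N$ is concentrated in the middle degree, and it takes a positive form to a positive form. The result may be zero. See \cite{v1} and \cite[Chapter XII]{kv}.

\item[(R3)] Let $\widetilde\caV$ be the variety of pairs $(\xi,A)$ as follows. The element $\xi$ lies in $\mathfrak p$, and $A$ is a $\xi$-stable graded isotropic subspace of dimension $(m,m)$ in the standard representation. We require that $\xi|_A\in\AV(Z_c)$, and that $\xi$ induce an element of $\AV(Y)$ on $A^\perp/A$. Let $\caV$ be the image of $\widetilde\caV$ in $\mathfrak p$. Then the constituents of $\caR_k(Z_c\boxtimes Y)$ have associated varieties in $\caV$.

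In equivariant $K$-theory, $\caR_k(Z_c\boxtimes Y)$ is the direct image of a coherent sheaf with support $\widetilde\caV$. Replacing $k$ by $k+2$ twists this sheaf by the relatively ample bundle $\det A^*$. This is the geometric form of the generalized Blattner formula; see \cite[Chapter V]{kv} and \cite{av}.
\end{enumerate}

Finally, in a coherent family the multiplicity of a $K$ orbit of maximal dimension is a homogeneous polynomial in the infinitesimal character \cite{mpvz}.

\section{details for $\GL(m,\bbH)$}
\label{s:gl}

\subsection{Character identities}
Fix $x\in\R$. Let $\caA$ be the Grothendieck ring of the representations of all $\GL(m,\bbH)$ with coordinates in $x+\half+\Z$. It is the polynomial ring on the irreducible representations $\delta(\alpha,\beta)$ of $\GL(1,\bbH)$ with coordinates $\alpha>\beta$. Extend $\delta$ to a skew-symmetric matrix.

By Zuckerman's character formula (see also \cite{br}), $P_j^s$ is the Pfaffian of $\delta$ on the coordinates of $P_j^s$. Similarly, $X_{k,m}^s$ is the minor of $\delta$ whose rows and columns are the strings of length $m$ centered at $s+k/2$ and $s-k/2$. Put $P_0=X_{k,0}=1$. The identities of Desnanot--Jacobi and Cayley give
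\begin{gather}
X_{k,m}^{s+1/2}X_{k,m}^{s-1/2}=X_{k+1,m}^sX_{k-1,m}^s+X_{k,m+1}^sX_{k,m-1}^s,\label{e:TX}\\
X_{1,2j}^s=P_j^{s+1/2}P_j^{s-1/2},\qquad X_{1,2j+1}^s=P_{j+1}^sP_j^s .\label{e:cayley}
\end{gather}
Take $k=1$ and $m=2j$ in \eqref{e:TX}, and divide by the principal minor $X_{0,2j}^s=(P_j^s)^2$. This gives
\begin{equation}
\label{e:TP}
P_j^{s+1}P_j^{s-1}=X_{2,2j}^s+P_{j+1}^sP_{j-1}^s .
\end{equation}

\subsection{Laurent expansions}
Let $U$ be the set of symbols $p_j$ and $p'_j$ ($j\ge1$) and $(k,m)$ ($k\ge2$, $m\ge1$). Call $(k,m)$ even or odd according to the parity of $k+m$. Define $z_u=z_u(x)\in\caA$ by
\[
z_{p_j}=P_j^x,\qquad z_{p'_j}=P_j^{x-1},\qquad
z_{(k,m)}=\begin{cases}X_{k,m}^x&\text{if $(k,m)$ is even,}\\ X_{k,m}^{x-1/2}&\text{if $(k,m)$ is odd.}\end{cases}
\]

For $k\ge2$, the Langlands parameter of $X_{k,m}^s$ consists of the $\delta(\alpha,\alpha-k)$ with $\alpha$ in the upper string. That of $P_j^s$ is obtained by cutting its coordinates into consecutive pairs. The parameters of $z_{(k,m)}$, $z_{p_j}$ and $z_{p'_j}$ arise from those of $z_{(k,m-1)}$, $z_{p'_{j-1}}$ and $z_{p_{j-1}}$ by adding a single $\delta$, a different one in each case. So these parameters are linearly independent, and the $z_u$ are algebraically independent.

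Define vectors $B_u$ in the free abelian group on $U$ by
\begin{equation}
\label{e:B}
\begin{aligned}
B_{(k,m)}&=(-1)^{k+m}\bigl[(k,m+1)+(k,m-1)-(k+1,m)-(k-1,m)\bigr],\\
B_{p'_j}&=(2,2j)-p_{j-1}-p_{j+1},\\
B_{p_j}&=(2,2j)+p'_{j-1}+p'_{j+1}-(2,2j-1)-(2,2j+1).
\end{aligned}
\end{equation}
Here $(1,2j)$ stands for $p_j+p'_j$ and $(1,2j+1)$ for $p_j+p_{j+1}$, while $(k,0)$, $p_0$ and $p'_0$ are zero. The matrix $B$ is skew-symmetric, so $(z(x),B)$ is a seed of a cluster algebra. The set $U$ is infinite, but each computation below involves only a finite part of it.

Mutate at all the odd vertices and all the $p'_j$; no two of these are adjacent. The new arrows cancel in pairs, except for two between $p_j$ and $(2,2j)$, which reverse the arrow already there. Thus $B$ becomes $-B$. By \eqref{e:TX} and \eqref{e:TP}, the new variables are $X_{k,m}^{x+1/2}$ and $P_j^{x+1}$.

Next mutate at all the even vertices. The new variables are $X_{k,m}^{x+1}$. The new arrows between odd vertices cancel, and the arrows joining $(2,2j\pm1)$ to $p_j$ are transferred to $p'_j$. After exchanging the names $p_j$ and $p'_j$, we have arrived at the seed $(z(x+1),B)$.

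So every $P_j^s$ and every $X_{k,m}^s$ ($k\ge2$) in $\caA$ is a cluster variable. These include the generators of $\caA$. By the Laurent phenomenon \cite{fz}, each element of $\caA$ is a Laurent polynomial in the $z_u$, and also in the variables of each adjacent seed. This has the following consequence.
\begin{equation}
\label{e:polar}
\parbox{0.82\textwidth}{In the expansion of an element of $\caA$, the coefficient of a negative power of $z_u$ is divisible by $1+z^{B_u}$.}
\end{equation}

\begin{lemma}
\label{l:monomial}
Every monomial in the $z_u$ is an irreducible representation.
\end{lemma}

\begin{proof}
A divisor of $z_u$ in $\caA$ is a Laurent monomial up to sign. By \eqref{e:polar} it has no negative exponent. So $z_u$ is prime.

After a twist we may assume $x=\half$, so that $\vee$ is an automorphism of $\caA$. Write the monomial as $T=T_0T_1$, where $T_1$ collects the even variables $X_{k,m}^{1/2}$. Then $T_1^\vee$ is prime to both $T_0$ and $T_1$. By \eqref{e:cayley}, $T_0T_0^\vee$ is a product of untwisted Speh representations. By \eqref{e:TX}, $T_1T_1^\vee$ is a sum of such products. All such products are irreducible and self-dual.

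Let $M$ be a constituent of $T$. Then $MT^\vee$ is a sum of some of the constituents of $TT^\vee$. Hence $MT^\vee=T_0T_0^\vee Q$ with $Q=Q^\vee$; that is, $MT_1^\vee=T_0Q$. It follows that $T_1^\vee$ divides $Q$. By self-duality $T_1T_1^\vee$ divides $Q$. So $T$ divides $M$, and comparing degrees gives $M=T$.
\end{proof}

Let $\sigma$ be a representation, and let $T$ be a monomial clearing its denominators. By the lemma, the monomials in $T\sigma$ are the constituents of $T\times\sigma$. In particular, the Laurent coefficients of $\sigma$ are nonnegative. Define $W(\sigma)$ to be the $\F_2$-span of the differences of the exponent vectors occurring in $\sigma$.

\subsection{Poles}
We write $[\,\cdot\,]$ for the indicator of a condition, and put $\varphi(\gamma)=\min(2,\max(0,\gamma))$.

\begin{lemma}
\label{l:orders}
Let $z=P_i^\eta$ with $\eta\in\{x,x-1\}$. The order of the pole along $z$ is
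\[
\bigl[\,|s-\eta|-|i-j|\ge2\,\bigr]\ \text{ for }P_j^s\ne z,\qquad
\varphi\bigl(|s-\eta|-\half(k+|m-2i|)\bigr)\ \text{ for }X_{k,m}^s,\ k\ge2 .
\]
\end{lemma}

\begin{proof}
By positivity, the pole order of a sum is the larger of the two pole orders. The stated values, together with the value $-1$ for $z$, are correct on the initial seed. So it suffices to check that they are consistent with \eqref{e:TX} and \eqref{e:TP}. If $z$ divides a term on the right of either relation, both sides have order $0$. In the remaining cases, \eqref{e:cayley} shows that the second formula also applies to $k=1$.

In \eqref{e:TX}, put $\gamma=|s-\eta|-\half(k+|m-2i|)$. The left side and the first term on the right both give $\varphi(\gamma+\half)+\varphi(\gamma-\half)$. The second term gives at most this much.

In \eqref{e:TP}, put $\gamma=|s-\eta|-|i-j|$. The term $X_{2,2j}^s$ gives $[\gamma\ge2]+[\gamma\ge3]$. If $j=i$, the left side gives the same, and the last term gives at most $2[\gamma\ge3]$. If $j\ne i$, the left side gives $[\gamma\ge1]+[\gamma\ge3]$. The last term then gives the same value for $j>1$, and $[\gamma\ge1]$ for $j=1$. In every case the two sides agree.
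\end{proof}

To a factor $(j,s)$ with $2s\notin\Z$ we attach the distance $x\in(0,\half)$ from $s$ to $\Z$. We also attach the representation $\sigma=P_j^{\pm s}$, with the sign chosen so that $\pm s\in x+\Z$. Each pole of the factor is of the form $(i,x)$ or $(i,1-x)$. Its \emph{vertex} is $p_i$ in the first case and $p'_i$ in the second.

\begin{prop}
\label{p:span}
If $u$ is the vertex of a pole of $(j,s)$, then $B_u\in W(\sigma)$. If $u=p_i$, then also $B_{(2,2i)}\in W(\sigma)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:orders} and Definition \ref{d:sites}, $\sigma$ has a pole along $z_u$. Suppose $u=p_i$. Apply the lemma in the seed $z(\pm s)$, which contains $\sigma$. It shows that $X_{2,2i}^x$ has a pole along $\sigma$. One cluster variable has a pole along another exactly when no cluster contains both \cite{cl}, and this condition is symmetric. So $\sigma$ has a pole along $z_{(2,2i)}$.

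It remains to show that a pole along $z_v$ forces $B_v\in W(\sigma)$. If not, choose a point with coordinates $\pm1$ at which $z^{B_v}=-1$ and all monomials of $\sigma$ take the same value. A polar coefficient of $\sigma$ is nonzero at this point, by positivity. It vanishes there by \eqref{e:polar}, a contradiction.
\end{proof}

\subsection{Intertwining operators}
For a monomial $z^e$ and $v\in U$, consider the unnormalized standard intertwining operator
\[
z^e(x)\times z_v(x')\longrightarrow z_v(x')\times z^e(x).
\]
Both sides are irreducible at $x'=x$. So near that point the operator is $(x-x')^{-\omega_v(e)}$ times an invertible holomorphic operator, for some integer $\omega_v(e)$.

\begin{lemma}
\label{l:omega}
The function $\omega_v$ is additive in $e$. If $u$ is some $p_j$ or $p'_j$, then $\omega_v(B_u)$ is odd exactly when $v=u$.
\end{lemma}

\begin{proof}
We may compute the order on the lowest $K$-type. The operator is functorial, so we may replace both representations by the principal series with the same Langlands parameters. On an extremal vector of the lowest $K$-type, the operator then factors into the lowest $K$-type eigenvalues for the products $\delta(\alpha,\beta)\times\delta(\alpha',\beta')$. Here $\delta(\alpha,\beta)$ runs over the parameter of $z^e$, and $\delta(\alpha',\beta')$ over that of $z_v$. This proves additivity.

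The Plancherel density of $\GL(2,\bbH)$ is a multiple of
\[
(\alpha-\alpha')(\alpha-\beta')(\beta-\alpha')(\beta-\beta').
\]
The eigenvalue is finite and nonzero when $\alpha+\beta>\alpha'+\beta'$. Hence its pole order equals the order of vanishing of the density when $\alpha+\beta<\alpha'+\beta'$, and half of that order in case of equality. Explicitly, the pole order is
\[
[\alpha\in\{\alpha',\beta'\}]\ \text{ if }\alpha-\beta\ge\alpha'-\beta',\qquad
[\beta'\in\{\alpha,\beta\}]\ \text{ if }\alpha-\beta\le\alpha'-\beta'.
\]

All parameters occurring in $B_u$ have $\alpha-\beta\le2$. If $v=(k,m)$, the second formula therefore applies throughout. The total then depends only on the coordinates of $z^e$. The positive and negative parts of $B_u$ have the same coordinates, so $\omega_v(B_u)=0$.

If $v$ is some $p_i$ or $p'_i$, the first formula applies. It counts the upper coordinates $\alpha$ that are coordinates of $z_v$. Subtract $x+\half$ from all coordinates. Then $z_{p_i}$ and $z_{p'_i}$ occupy the intervals $[-i,i-1]$ and $[-i-1,i-2]$. Modulo $2$, the upper coordinates of $B_{p'_j}$ and of $B_{p_j}$ are respectively
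\begin{gather*}
[-j+1,j]+\{-j,j\}=[-j,j-1],\\
[-j+1,j]+\{-j-1,j-1\}+\{-j,j\}=[-j-1,j-2].
\end{gather*}
These are the intervals of $z_{p_j}$ and $z_{p'_j}$, which meet in $2j-1$ points. Any other two of our intervals are nested, and so meet in an even number of points.
\end{proof}

\section{details for $\Sp(p,q)$ and $\SO^*(2n)$}
\label{s:main}
We treat the two families together. Fix a reduced tableau $S$.

\subsection{Irreducibility}

\begin{lemma}
\label{l:irred}
The following representations are irreducible.
\begin{enumerate}
\item[(i)] $P_j^s\times P_{j'}^{s'}$, unless $|s-s'|$ is an integer at least $|j-j'|+2$.
\item[(ii)] $P_j^s\rtimes\pi_S$, for $s\in\Z$.
\item[(iii)] $P_j^{1/2}\rtimes\pi_S$, if $j$ is not mixed.
\item[(iv)] $P_j^{\nu+1/2}\rtimes\pi_S$, if $\nu$ is a positive integer and every site $i$ with $|i-j|<\nu$ is definite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $s-s'\in\Z$ and $j\ge j'$. The associated cycle has multiplicity one and columns $2j,2j'$. A smaller orbit for $\GL(j+j',\bbH)$ has at least $2j+2$ Jordan blocks. But there are at most $2j+1$ distinct coordinates, so no constituent has such an orbit.

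(ii) The coordinates of $P_j^s$ are not integers, and those of $\pi_S$ are. The integral root system is then a product, and the multiplicities of irreducible modules in standard modules factor accordingly \cite{ma,bmsz1}. This reduces the assertion to the Siegel degenerate principal series of $\Sp(j,j)$ or $\SO^*(4j)$. These are reducible only for $s\in\half+\Z$ \cite{ya}.

(iii), (iv) The associated cycle is a single tableau $S'$ with multiplicity one. Let $\caO$ be its shape. It suffices to show that every constituent $M$ has $\caO_M=\caO$. We use Lemma \ref{l:min}. Consecutive rows of $\caO$ differ in length by at most one, except at the site $j$. In (iii) all rows are tight, and one of rows $j$, $j+1$ is unsigned. Hence all $D_i$ vanish.

In (iv), let $h+1,\dots,h'$ be the rows of $S$ of length $\ell=\ell_j$. The hypothesis gives $h'\ge j+\nu$, and either $h=0$ or $h\le j-\nu$. The coordinates of $P_j^{\nu+1/2}$ fill the interval $[\nu-j+1,\nu+j]$. So row $i$ is tight for $i\le j-\nu$ and for $i>j+\nu$. Row $h'+1$ is unsigned, and so is row $h$ if $h>0$. Therefore $D_i=0$ for $i\le h$ and for $i\ge h'$.

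Thus $\caO_M$ differs from $\caO$ at most in rows $h+1,\dots,h'$, where its lengths lie between $\ell$ and $\ell+2$. If $\caO_M\ne\caO$, it has a row of length $\ell+1$, which is unsigned.

Compare $S'$ with a tableau of shape $\caO_M$ in its closure. The rank of $\xi^k$ on each graded half of the standard representation can only drop in the closure. The total ranks agree for $k\le\ell$ and for $k\ge\ell+2$. So the graded ranks agree for those $k$. It follows that the two tableaux have the same rows of length greater than $\ell+2$, and the same number of each sign in column $\ell$. In $S'$, rows $h+1,\dots,h'$ contribute only one sign to column $\ell$. An unsigned row contributes both. Hence $\caO_M=\caO$.
\end{proof}

\subsection{Proof of Theorem \ref{t:intro1}: sufficiency}
\label{s:suff}
Call a factor $(j,s)$ \emph{short}, \emph{medium} or \emph{long} according as $s<1$, $1<s<\frac32$ or $s>\frac32$. A short factor has no pole. A medium factor has the single pole $(j,2-s)$. For a long factor write $s=\nu+\zeta$, with $\nu\in\Z$ and $|\zeta|<\half$. Its poles are
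\begin{equation}
\label{e:longpoles}
(i,|\zeta|)\ \text{ for }|i-j|\le\nu-2,\qquad (i,1-|\zeta|)\ \text{ for }|i-j|\le\nu-2+\operatorname{sgn}\zeta .
\end{equation}
Give each short factor the \emph{mark} $s$ at its site, and each medium factor the mark $2-s$. Assuming (c), no long factor is counted in (d). Condition (d) then says that each pole has an even number of marks strictly above it at its site.

Assume (a)--(d). We argue by induction on $r$, lowering one $s_a$ at a time. By Lemma \ref{l:standard}, unitarity is unchanged as long as every nongeneric value crossed is covered by Lemma \ref{l:irred}. A factor that reaches $0$ can be removed. So can two short factors that become equal, since they combine to a unitary representation $P_j^s\times P_j^{-s}$.

Suppose some site $i$ carries a mark. Let $(i,s)$ be the factor with the highest mark there.

If this factor is medium, we lower $s$ to just below $1$. No short or medium factor obstructs this, because no mark at $i$ is higher. A long factor $(j,\nu+\zeta)$ can obstruct it, or have a pole at $i$ above $2-s$, only if $|\zeta|<s-1$ and $|i-j|\le\nu-1$. It would then have a pole $(i',|\zeta|)$ with $|i-i'|\le1$ and $|\zeta|+(2-s)<1$, contrary to (c). So the move is allowed, and it preserves (a)--(d).

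We may thus assume that $(i,s)$ is short. Let $s'$ be the next mark at $i$, or $0$ if there is none. By (d) there is no pole $(i,y)$ with $s'\le y<s$. In particular the next mark, if there is one, belongs to a short factor. If $i$ is mixed, then (a) and (b) show that $\half$ does not lie between $s'$ and $s$. So we can lower $s$ to $s'$ and remove one or two factors. Conditions (a)--(d) persist.

There remains the case where all factors are long. We claim that any two of them satisfy $s+s'<|j-j'|+2$. Suppose not, and write $s=\nu+\zeta$ and $s'=\nu'+\zeta'$ with $|\zeta|<|\zeta'|$. If $\nu+\nu'\ge|j-j'|+3$, then \eqref{e:longpoles} gives poles at heights $|\zeta|$ and $|\zeta'|$ on equal or adjacent sites. Otherwise $\nu+\nu'=|j-j'|+2$ and $\zeta'>0$, and we get such poles at heights $|\zeta|$ and $1-\zeta'$. Both contradict (c).

By the claim, any one factor can be lowered to $0$ without meeting a reducible pair. By (a) and Lemma \ref{l:irred}(ii)--(iv), it meets no other reducibility. The induction ends at $\pi_S$, which is unitary. \qed

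\subsection{Small twists}
\label{s:probes}
A \emph{probe} of type $u\in U$ is a representation $z_u(x)$ with $0<x<\half$. For a finite list $E$ of probes, let $Y_E$ be the representation induced from their product and $\pi_S$. Let $[E]$ be the sum of their types, in the $\F_2$-vector space with basis $U$. By Lemmas \ref{l:standard} and \ref{l:monomial}, $Y_E$ is irreducible for all values of the parameters $x$. So its unitarity does not depend on them.

Any list can be \emph{centered}, as follows. For each probe of type $p'_j$, add two equal probes of type $p_j$ with $x$ near $\half$. Move the probe of type $p'_j$ to join one of them; by \eqref{e:cayley} the two form $X_{1,2j}^{x-1/2}$. Move the probes of odd type $(k,m)$ to $x$ near $\half$, and all remaining probes to $x$ near $0$. Then
\[
Y_E=\tau_1^{t_1}\times\dots\times\tau_h^{t_h}\rtimes\pi_S,
\]
with the $\tau_a$ irreducible, unitary and self-dual, and the $t_a$ small.

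The invariant form on $Y_E$ is given by the intertwining operator for $t\mapsto-t$. This is a product of operators attached to maximal parabolic subgroups of Levi subgroups, with unitary inducing data. Each of them, once multiplied by a meromorphic scalar, is unitary on the imaginary axis. So as $t\to0$, the normalized form tends to $\langle\,\cdot\,,R_E\,\cdot\,\rangle$. Here $\langle\ ,\ \rangle$ is the positive form on the unitarily induced representation $Y_E^0$, and $R_E$ is unitary and self-adjoint. Thus $Y_E$ is unitary exactly when $R_E$ is a scalar.

For two centered lists, $Y^0_{E\cup E'}$ is unitarily induced from both $Y_E^0$ and $Y_{E'}^0$. By the cocycle relation, $R_{E\cup E'}$ is proportional to the product of the operators induced by $R_E$ and $R_{E'}$.

\begin{lemma}
\label{l:gamma}
There is an $\F_2$-subspace $\Gamma$ such that $Y_E$ is unitary if and only if $[E]\in\Gamma$. It contains every $p_j$ and every $(2,2j)$.
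\end{lemma}

\begin{proof}
The representation $z_u(x)\times z_u(x)^\vee$ is unitary. By Lemma \ref{l:standard}(iii), two equal probes can therefore be added or removed at will. So unitarity depends only on $[E]$. If $R_E$ and $R_{E'}$ are scalars, so is $R_{E\cup E'}$. This proves the first assertion.

By Section \ref{s:suff}, $P_j^x\rtimes\pi_S$ is unitary, so $p_j\in\Gamma$. By the same section, $P_j^{x+1}\times P_j^{x'-1}\rtimes\pi_S$ is unitary for $0<x<x'<\half$. Let $x'\to x$ and use \eqref{e:TP}. We find that $X_{2,2j}^x\rtimes\pi_S$ is unitary.
\end{proof}

\subsection{Two obstructions}

\begin{lemma}
\label{l:obstruction}
Let $\pi_1$ be an integral special unipotent representation, and let $J$ be a finite set of sites. Put $Y=\bigl(\prod_{j\in J}X_{1,2j}\bigr)\rtimes\pi_1$. Assume one of the following.
\begin{enumerate}
\item[(i)] $k=1$, $\pi_1=\pi_S$, and $i\notin J$ is a mixed site.
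\item[(ii)] $k=3$, and row $i$ or row $i+1$ of the tableau of $\pi_1$ is unsigned.
\end{enumerate}
Then $Y$ has an irreducible summand $N$ such that $X_{k,2i}^t\rtimes N$ is not unitary for $0<t<\half$. Moreover, $X_{k,2i}\rtimes N$ has a constituent whose orbit is smaller than the induced orbit.
\end{lemma}

\begin{proof}
We use Section \ref{s:coh} with $m=2i$. Let $\caO$ be the induced orbit of $Y$, with row lengths $\ell_h$. Then $Y$ has infinitesimal character $\chi'(\caO)$, so its summands are unitary and weakly unipotent.

\emph{Step 1: the large constituents.}
Let $N$ be a summand of $Y$. The induced orbit of $X_{k,m}\rtimes N$ is obtained from $\caO_N$ by adding four boxes to each of the first $i$ rows. By (R1), it meets the associated variety of $\caR_k(Z_c\boxtimes N)$ for some $c$.

For any such $c$, take a pair $(\xi,A)$ as in (R3) with $\xi$ in the induced orbit. The subspaces exhibiting $\xi$ as induced form one orbit under its centralizer \cite{ls}. One of them is the span of the last two vectors of the $2i$ longest chains, and the centralizer fixes this span. So it equals $A$.

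A signed row contributes $(2,0)$ or $(0,2)$ to the two ranks of $\xi|_A$. An unsigned row contributes $(1,1)$. So $c$ is congruent modulo $2$ to the number of unsigned rows among the first $i$ rows of $\caO_N$. This parity is determined by $L_i(\caO_N)$. By Lemma \ref{l:min}, $L_i(\caO_N)=L_i(\caO)$ in both cases (i) and (ii). The parity is therefore the same for all $N$; call it $c_0$.

\emph{Step 2: a nilpotent element for the other parity.}
Choose a tableau in the associated cycle of $Y$. In case (i), choose it so that rows $i$ and $i+1$ have opposite signs; rows of length zero may be assigned signs freely. We enlarge its rows by two operations.

First, a row of length $\ell$ is the subquotient $A^\perp/A$ of a row of length $\ell+2$, where $A$ is the kernel of $\xi$. Second, it is the subquotient $A^\perp/A$ of a row of length $\ell+1$, where $A$ is spanned by the last vector of one chain. In the second operation, the sign of $A$ can be chosen freely if the shorter row is unsigned. If the shorter row is signed, the sign of $A$ is opposite to its last sign.

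Apply the first operation twice to each row above row $i$. To row $i$, apply the second operation with a sign $\eta$, and then the first. To row $i+1$, apply the second operation with a sign $\eta'$. We obtain a pair $(\xi,A)$ with $\dim A=2m$, where $\xi|_A$ has square zero and rank $m-1$.

The graded dimension of $A$ is $(m-1,m-1)$ plus two more vectors. One has sign $\eta'$. The other has sign $\eta$ if row $i$ was signed, and $-\eta$ if not. In either case of the lemma we can make these two signs opposite. Then $A$ has dimension $(m,m)$, and $\xi|_A$ lies in $\AV(Z_c)$ for two consecutive values of $c$. Fix the one with $c\not\equiv c_0$ modulo $2$.

Form $\widetilde\caV\to\caV$ for $Z_c\boxtimes Y$. The dimension of $\widetilde\caV$ is half that of the induced orbit, whose rows $i$ and $i+1$ have lengths $\ell_i+4$ and $\ell_{i+1}$. The element $\xi\in\caV$ has lengths $\ell_i+3$ and $\ell_{i+1}+1$ there, and the same lengths elsewhere. The dimension formula \cite[Chapter 6]{cm} gives
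\[
\dim\widetilde\caV-\dim K\cdot\xi=d:=1+\#\{\text{unsigned rows among rows $i$, $i+1$ of }\caO\}.
\]
So $d=1$ in case (i), and $d\le3$ in case (ii).

\emph{Step 3: nonvanishing.}
Fix a $K$ orbit of maximal dimension in $\caV$. For odd $\kappa$, let $f(\kappa)$ be its multiplicity in $\caR_\kappa(Z_c\boxtimes Y)$. By (R3), $f$ is a Hilbert polynomial on a nonempty fiber of dimension at most $d$. So it has degree at most $d$ and positive leading coefficient. By (R2), $f(1)\ge0$.

We claim that $f$ is even or odd. Put $Z_c$ in a coherent family supported on $\AV(Z_c)$. The value of this family at the negative of the parameter has the same infinitesimal character as $Z_c$. By homogeneity it has multiplicity $\pm1$. By the uniqueness in Section \ref{s:coh}, it equals $\pm Z_c$. The same argument applies to $\pi_1$, by Section \ref{s:nilp}.

By \eqref{e:cayley}, $Y$ is induced from $\pi_1$ and characters $P_j^{\pm1/2}$. In the finite-dimensional coherent families, negation interchanges $P_j^{1/2}$ and $P_j^{-1/2}$ up to sign. So the resulting family through $Y$ takes the value $\pm Y$ at the negative of its parameter. In the cohomologically induced family, negation therefore takes $\caR_\kappa(Z_c\boxtimes Y)$ to $\pm\caR_{-\kappa}(Z_c\boxtimes Y)$, with a sign independent of $\kappa$. The homogeneity of multiplicities now proves the claim.

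If $d=1$, then $f$ is a positive multiple of $1$ or of $\kappa$, so $f(1)>0$. If $d\le3$, the only other possibilities are $\lambda\kappa^2+\mu$ and $\kappa(\lambda\kappa^2+\mu)$, with $\lambda>0$ and $\lambda+\mu\ge0$. So $f(3)>0$.

In both cases $\caR_k(Z_c\boxtimes N)\ne0$ for some summand $N$. By Step 1, its constituents have orbits smaller than the induced orbit. Also by Step 1, $\caR_k(Z_{c'}\boxtimes N)\ne0$ for some $c'\equiv c_0$ modulo $2$.

\emph{Step 4: the form.}
By (R2) and Step 3, the form cohomologically induced from that of $I(t)\boxtimes N$ is indefinite at $t=0$. Each $K$-isotypic part of the derived functor modules is the cohomology of a finite-dimensional complex depending polynomially on $t$. At $t=0$ this cohomology lies in the middle degree. So the same is true, for all $K$-types at once, when $t$ is outside a countable set. On any fixed $K$-type, the form varies continuously near $t=0$.

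For a suitable small $t>0$ we thus get a module with an indefinite invariant form. By (R1) it is the irreducible module $X_{k,m}^t\rtimes N$. Lemma \ref{l:standard} extends the conclusion to all $0<t<\half$.
\end{proof}

\begin{prop}
\label{p:obstruction}
\begin{enumerate}
\item[(i)] If $\sum_{j\in J}p'_j\in\Gamma$, then $J$ contains no mixed site.
\item[(ii)] If $(3,2i)+p'_{i-1}+p'_i+p'_{i+1}\in\Gamma$, then $i$ is definite.
\end{enumerate}
\end{prop}

\begin{proof}
Since $p_j\in\Gamma$, we may represent $p'_j$ by a small twist of $X_{1,2j}$.

In (i), suppose $i\in J$ is mixed. Let the twists at the other sites tend to $0$. The constituents of the limit are unitary, contrary to Lemma \ref{l:obstruction}(i).

In (ii), the same limit shows that $X_{3,2i}^t\rtimes N$ is unitary for every summand $N$ of
\[
X_{1,2i-2}\times X_{1,2i+2}\times X_{1,2i}\rtimes\pi_S .
\]
If row $i$ or row $i+1$ of $S$ is unsigned, this contradicts Lemma \ref{l:obstruction}(ii).

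Suppose instead that $i$ is mixed. By the last assertion of that lemma, $X_{1,2i}\rtimes\pi_S$ has a summand $\pi_1$ whose orbit $\caO_1$ is smaller than the induced orbit. By Lemma \ref{l:min}, $D_i=1$ and all other $D_h$ vanish. So rows $i$ and $i+1$ of $\caO_1$ have the unsigned lengths $\ell_i+3$ and $\ell_i+1$, and every unsigned length up to the largest row occurs. By \eqref{e:chi}, $\pi_1$ has infinitesimal character $\chi'(\caO_1)$. Thus $\pi_1$ is special unipotent. Lemma \ref{l:obstruction}(ii), applied to $\pi_1$, again gives a contradiction.
\end{proof}

\subsection{A parity rule}
For a list $E$ of probes, let $n_{i,y}(E)$ be the number of its members of the form $P_i^{s'}$ with $|s'|>y$.

\begin{prop}
\label{p:parity}
Let $x$ and $\sigma$ be attached to a factor with a pole $(i,y)$. Let $E$ and $E'$ be lists of probes whose parameters differ from $x$. If $\sigma\rtimes Y_E$ and $\sigma\rtimes Y_{E'}$ are both unitary, then $n_{i,y}(E)\equiv n_{i,y}(E')$ modulo $2$.
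\end{prop}

\begin{proof}
A \emph{$c$-form} on a representation $\tau$ of $\GL(m,\bbH)$ is a nondegenerate Hermitian form invariant under the compact real form. An irreducible $\tau$ with real coordinates has one \cite{altv}.

Let $\tau$ have a $c$-form and coordinates in $x+\half+\Z$. Let $Y$ have a nondegenerate invariant form and no coordinates in $\pm x+\half+\Z$. The unnormalized intertwining operator then defines a nondegenerate invariant Hermitian form $F(\tau,Y)$ on $\tau\rtimes Y$. It is functorial in $\tau$ and $Y$. Here and below we ignore roots of unity that depend only on infinitesimal characters.

\emph{Step 1: normalization.}
Choose a square monomial $T$ such that $T\sigma$ is a polynomial. Let $z^e$ run through the monomials of $T\sigma$. Since $T$ is a square, $T^\eta\times\sigma\rtimes Y_E$ is irreducible and unitary for small $\eta>0$.

Take the Jantzen filtration at $\eta=0$ of the $c$-form on $T^\eta\times\sigma$. By Lemma \ref{l:standard}(i), it induces the Jantzen filtration of $F(T^\eta\times\sigma,Y_E)$. So the forms $F(M,Y_E)$, for the layers $M$, are definite and have a common sign. In particular no layer has an isotropic submodule, and each layer is an orthogonal sum of monomials.

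Give each $z^e$ the $c$-form it carries at one of its occurrences in the layers. This choice does not involve $E$. Then $F(z^e,Y_E)$ is definite, and its sign $g_E(e)$ is independent of $e$. The same holds for $E'$.

\emph{Step 2: moving the probes.}
Now center both lists as in Section \ref{s:probes}. Adding the pairs affects neither the hypothesis nor the conclusion, so we assume this was done at the outset. The forms $F(z^e,Y_E)$ stay definite during the motion, because $z^e\rtimes Y_E$ is itself induced from probes.

The sign can change only when a probe, say of type $v$, passes through $x$. Factor the operator defining $F(z^e,Y_E)$ by induction in stages. The only factor that is singular at that moment is the operator on $z^e\times z_v$. So $g_E(e)$ is multiplied by $(-1)^{\omega_v(e)}$.

Let $m_v$ be the total number of passages of type $v$, for the two lists together. After centering, $g_E(e)g_{E'}(e)$ is a constant times $(-1)^{\sum_vm_v\omega_v(e)}$.

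\emph{Step 3: centered lists.}
Let the small twists tend to $0$, and induce unitarily by the representations $\tau_a$ of the other list. The form $F(z^e,\cdot)$ commutes with this induction. Indeed, the two operators that move $z^e$ past $\tau_a$, before and after the reflection, are adjoint to each other.

We obtain two definite forms on $z^e\rtimes Y^0_{E\cup E'}$, with signs $g_E(e)$ and $g_{E'}(e)$. They differ by the operator induced from the unitary operator $R_E^{-1}R_{E'}$ on $Y^0_{E\cup E'}$. Its eigenvalues must be real and have the sign $g_E(e)g_{E'}(e)$. So $R_E^{-1}R_{E'}$ is this scalar, which is therefore independent of $e$.

By Steps 2 and 3, $\sum_vm_v\omega_v$ vanishes modulo $2$ on $W(\sigma)$. Let $u$ be the vertex of $(i,y)$. Proposition \ref{p:span} and Lemma \ref{l:omega} show that $m_u$ is even.

If $u=p'_i$, the probes counted by $m_u$ are the $P_i^{x'-1}$ with $x'<x$, that is, with $1-x'>y$. If $u=p_i$, they are the $P_i^{x'}$ with $x'>y$ in the original lists, together with one added probe for each probe of type $p'_i$. In both cases $m_u\equiv n_{i,y}(E)+n_{i,y}(E')$.
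\end{proof}

\subsection{Proof of Theorem \ref{t:intro1}: necessity}
Suppose \eqref{e:family} is generic and unitary. Let $x_a$ and $\sigma_a$ be attached to its factors. Choose a square monomial $T$ in the $z_u(x_a)$ that clears the denominators of $\sigma_a$. Then $T^\eta\rtimes\pi$ is unitary for small $\eta>0$.

Let $\eta\to0$. We see that unitarity is preserved when $\sigma_a$ is replaced by any monomial of $T\sigma_a$, and such a monomial is a list of probes. We may make this replacement for any set of factors. Making it for all of them gives
\begin{equation}
\label{e:sum}
e_1+\dots+e_r\in\Gamma\quad\text{for all exponent vectors $e_a$ occurring in $\sigma_a$}.
\end{equation}
In particular, $W(\sigma_a)\subset\Gamma$ for each $a$.

\emph{Condition (a).} Let $(i,y)$ be a pole with $y<\half$. By Proposition \ref{p:span}, $\Gamma$ contains
\[
B_{p_i}+B_{(2,2i)}\equiv(2,2i)+p_i+(3,2i)+p'_{i-1}+p'_i+p'_{i+1}.
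\]
The first two terms lie in $\Gamma$ by Lemma \ref{l:gamma}. By Proposition \ref{p:obstruction}(ii), $i$ is definite.

\emph{Condition (b).} By (a) and Section \ref{s:suff}, $\sigma_a\rtimes\pi_S$ is unitary for each long factor. So the exponent vectors of a long factor lie in $\Gamma$. Its site is definite, so it plays no part in (b).

A short factor $(j,s)$ has exponent vector $p_j$ if $s<\half$, and $p'_j$ if $s>\half$. By \eqref{e:TP}, a medium factor has the exponent vector $p_{j-1}+p_{j+1}-p'_j$. Now \eqref{e:sum} and Proposition \ref{p:obstruction}(i) give (b).

\emph{Condition (c).} Suppose $(i,y)$ and $(i',y')$ are poles of the $a$th and $b$th factors, with $a\ne b$, $|i-i'|\le1$ and $y+y'<1$. If $i=i'$, we may assume $y'<y$. On monomials in the $z_u(x_b)$, the count $n_{i,y}$ is a linear function of the exponent vector. We claim that it is nonzero modulo $2$ on $W(\sigma_b)$.

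If $i'=i\pm1$, let $u$ be the vertex of $(i',y')$. By \eqref{e:B}, $B_u$ involves exactly one character $P_i^{s'}$, and it has $|s'|=1-y'>y$. If $i'=i$, then $y'<\half$. The vector $B_{(2,2i)}$ involves two such characters, with $|s'|=y'<y$ and with $|s'|=1-y'>y$. In both cases Proposition \ref{p:span} proves the claim.

Replace all factors except the $a$th by monomials. By the claim, we can do this in two ways for which $n_{i,y}$ has different parities. This contradicts Proposition \ref{p:parity}.

\emph{Condition (d).} We first add short factors to $\pi$ until (d) holds. At each site, work downward through the poles, and insert a short factor just above a pole whenever its count is odd. At a mixed site all poles lie above $\half$, by (a). There we restore (b), if necessary, with one more factor just above $\half$.

The new representation satisfies (a)--(d), so it is unitary by Section \ref{s:suff}. Let $(i,y)$ be a pole of the $a$th factor. In both representations, replace the other original factors by the same monomials. Proposition \ref{p:parity} shows that an even number of the added factors lie above $y$ at the site $i$. So (d) already held for $\pi$. \qed

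\subsection{Proof of Theorem \ref{t:intro2}}
\label{s:intro2-proof}
First let $\pi_{S'}$ be an integral special unipotent representation. By Section \ref{s:nilp}, consecutive rows of $S'$ differ in length by at most two, and they differ by two only when both are unsigned. At each such site $j$, remove two boxes from each of the first $j$ rows. This leaves a reduced tableau $S$.

The representation induced from $\pi_S$ and the corresponding characters $P_j^{1/2}$ has associated cycle $S'$, with multiplicity one. It has the same infinitesimal character as $\pi_{S'}$, so it has no smaller constituent. Hence it equals $\pi_{S'}$. A general special unipotent representation is irreducibly induced from an integral one and characters $P_j^0$ \cite{bt,bmsz1}. So every special unipotent representation has the form \eqref{e:family}.

Now let $M$ be as in the theorem. By the Langlands classification and Lemma \ref{l:standard}(i),
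\[
M=\tau_1\times\dots\times\tau_h\rtimes\pi_1
\]
with irreducible factors. Here $\pi_1$ has coordinates in $\half\Z$, and each $\tau_a$ has coordinates in a single class $t_a+\Z$. These classes are distinct, even up to sign. The annihilator of $M$ is induced from those of the factors. Enlarging one of them would enlarge it, so all of them are maximal. In particular, $\pi_1$ is special unipotent.

For a given $\tau_a$, let $I_k$ be the set of coordinates of multiplicity at least $k$. By unimodality, the $I_k$ are intervals. The orbit of $\tau_a$ has columns $|I_k|$, so these numbers are even. Consider the product of the characters with coordinates $I_1,I_2,\dots$. It has the same orbit as $\tau_a$, with multiplicity one. So it is irreducible and has the same maximal annihilator. An irreducible representation of $\GL(m,\bbH)$ with coordinates in one class modulo $\Z$ is determined by its annihilator \cite{tr}. Hence this product is $\tau_a$, and $M$ has the form \eqref{e:family}. \qed

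\end{document}
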